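\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\textup{-var}}

\begin{document}
\title[Integrability via a Lipschitz estimate]{Integrability of Gaussian
rough differential equations via a Lipschitz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weibull tail estimate for the greedy partition of a Gaussian rough path,
due to Cass--Litterer--Lyons and Friz--Riedel, is given a short proof under
complementary Young regularity. We show that the homogeneous $p$-variation
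norm is a globally Lipschitz function of the path in directions of finite
$q$-variation. The estimate then becomes an instance of concentration for a
Lipschitz function of finitely many normal variables. Translation of rough
paths, the generalized Fernique theorem and the support theorem are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pathwise bounds for a linear rough differential equation (RDE) are exponential
in the $p$-th power of the $p$-variation norm of the driver. For a Gaussian
rough path $\bX$ and $p>2$, such bounds give no moments. Cass, Litterer and
Lyons \cite{CLL} found the remedy: cut $[0,T]$ greedily into intervals on
which $\bX$ has a fixed size, and estimate the number $\bar N$ of cuts. Friz
and Riedel \cite[Corollary 2]{FR} removed a technical restriction from this
work. They showed that $\bar N$ has a Weibull tail with shape $2/q$ as soon as
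Cameron--Martin paths have finite $q$-variation with $1/p+1/q>1$. This is the
theorem we reprove.

The shortest earlier proof we know is that of Diehl, Oberhauser and Riedel
\cite[Section 5]{DOR}; see \cite[Chapter 11]{FH} for a textbook account when
$p<3$, and \cite{R} for a variant based on transport inequalities. It rests on
three prior results. The first is the construction of the translation $T_h\bx$
of a rough path, with all its mixed iterated integrals, and the bound
\begin{equation}\label{eq:old}
\|T_h\bx\|_{p\var}\le C\,\bigl(\|\bx\|_{p\var}+|h|_{q\var}\bigr)
\end{equation}
\cite[Section 9.4]{FV}. The second is the identity
$\bX(\omega+h)=T_h\bX(\omega)$, for all Cameron--Martin paths $h$ and all
$\omega$ outside one null set \cite[Lemma 15.58]{FV}. The third is a
generalized Fernique theorem \cite{FO,DOR}, which is derived from Borell's
inequality on abstract Wiener space and is designed to cope with the factor $C$
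in front of $\|\bx\|_{p\var}$.

Our starting point is that, for the norm used in \cite[Corollary 2]{FR}, this
factor can be taken to be \emph{one}. The norm is thus a Lipschitz function,
and the argument simplifies as follows.

\begin{itemize}
\item[(i)] A Lipschitz bound needs only a first derivative. Integrals
containing $h$ more than once never appear, and one application of Young's
inequality to piecewise linear paths covers every level and every $p$.

\item[(ii)] Lipschitz bounds survive averages and suprema. The largest average
$F_n$ of the norm over $n$ non-overlapping intervals has Lipschitz constant of
order $n^{-1/q}$, and $\{\bar N\ge n\}$ forces a deviation of $F_n$ of order
one. No greedy partition has to be followed under a shift.

\item[(iii)] Concentration survives limits in probability. So we may work in
$\R^m$, and all we use about $\bX$ is that it is the limit of its piecewise
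linear approximations.
\end{itemize}

Several ideas are borrowed. Combining Gaussian isoperimetry with
superadditivity of $|h|^q_{q\var}$ is the insight of \cite{CLL}. Young
estimates for the first derivative of the signature were used by Gassiat and
Klose \cite{GK}, together with the Poincar\'e inequality, to construct Gaussian
lifts. We have not found the global Lipschitz bound, or the use of $F_n$, in
the literature. The concentration inequality on $\R^m$ is classical. We include
a short proof, so that the main theorem depends only on the existence of $\bX$,
Young's inequality and It\^o's formula.

In the last section we recall how the tail estimates of \cite{FR} for RDEs and
rough integrals follow, including the sharpening of Hairer's estimate
\cite{H} for the stochastic heat equation.

\section{Basic definitions}

Fix $1\le q\le p$ with $1/p+1/q>1$. Tensor powers of $\R^d$ carry their
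Euclidean norms, so that $|a\otimes b|=|a||b|$. A dissection $D$ of an interval
is viewed as a finite family of subintervals, and $\bx_J=\bx_{s,t}$ for
$J=[s,t]$. For a $p$-rough path $\bx=(\bx^{(1)},\dots,\bx^{([p])})$ and an
interval $I\subset[0,T]$, put
\begin{equation*}
\tn{\bx}_I=\Bigl(\sum_{k=1}^{[p]}\ \sup_{D}\sum_{J\in D}
|\bx^{(k)}_J|^{p/k}\Bigr)^{1/p},
\end{equation*}
where $D$ runs over the dissections of $I$. This is the norm of
\cite[Section 3]{FR}. We write $|h|_{q;I}$ for the $q$-variation of a path $h$
on $I$, and omit $I$ when $I=[0,T]$. Both $\tn{\bx}_I^p$ and $|h|_{q;I}^q$ are
controls: they are continuous in the endpoints of $I$, and for non-overlapping
intervals $J\subset I$,
\begin{equation}\label{eq:super}
\sum_J\tn{\bx}_J^p\le\tn{\bx}_I^p,\qquad \sum_J|h|_{q;J}^q\le|h|_{q;I}^q .
\end{equation}
Minkowski's inequality and subadditivity of $t\mapsto t^{1/k}$ give
\begin{equation}\label{eq:tri}
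\bigl|\,\tn{\bx}_I-\tn{\by}_I\bigr|\le\tn{\bx-\by},
\end{equation}
the difference $\bx-\by$ being taken level by level.

\begin{definition}[\cite{CLL,FR}]
For $\alpha>0$ let $\tau_0=0$ and
$\tau_{i+1}=\inf\{u\in(\tau_i,T]:\tn{\bx}^p_{[\tau_i,u]}\ge\alpha\}\wedge T$.
The \emph{greedy count} of $\bx$ is
$\bar N_\alpha(\bx)=\sup\{n\ge0:\tau_n<T\}$.
\end{definition}

If $x$ is piecewise linear, $\bx=S(x)$ denotes its lift,
\begin{equation*}
\bx^{(k)}_{s,t}=\int_{s<u_1<\dots<u_k<t}dx_{u_1}\otimes\dots\otimes dx_{u_k},
\qquad \bx^{(0)}_{s,t}=1 .
\end{equation*}
It satisfies Chen's identity $\bx_{s,t}=\bx_{s,u}\otimes\bx_{u,t}$. We use
Young's inequality \cite{Y}, \cite[Chapter 6]{FV} only for Riemann--Stieltjes
integrals: there is $c=c(p,q)$ such that, for $h$ piecewise linear and $A$ a
continuous path of linear maps,
\begin{equation}\label{eq:young}
\Bigl|\int_s^tA_u\,dh_u\Bigr|\le c\,\bigl(|A_s|+|A|_{p;[s,t]}\bigr)\,
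|h|_{q;[s,t]} .
\end{equation}

The piecewise linear interpolation $h^D$ of a path $h$ along $D$ satisfies
\begin{equation}\label{eq:pl}
|h^D|_q\le3\,|h|_q
\end{equation}
(cf.\ \cite[Proposition 5.20]{FV}). Indeed, cut each interval of an arbitrary
dissection at the first and last node of $D$ that it contains, at the cost of a
factor $3^{q-1}$ in the sum of $q$-th powers. Each piece then joins two nodes
or lies in one $J\in D$, and by linearity the pieces in $J$ contribute at most
$|h_J|^q$ in total.

Finally, $\Phi$ is the standard normal distribution function and
$\bar\Phi=1-\Phi$.

\begin{definition}
Let $\sigma>0$. A real random variable $Z$ is \emph{$\sigma$-concentrated} if,
for all $u,z\in\R$ and $t>0$,
\begin{equation*}
P(Z\le u)\ge\Phi(z)\quad\Longrightarrow\quad P(Z<u+\sigma t)\ge\Phi(z+t).
\end{equation*}
\end{definition}

\section{The tail of the greedy count}

We begin with the deterministic estimate.

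\begin{lemma}\label{lem:lip}
Let $L=cp^3$, with $c$ from \eqref{eq:young}. For all piecewise linear paths
$x,h$ and all intervals $I$,
\begin{equation*}
\tn{S(x+h)}_I\le\tn{S(x)}_I+L\,|h|_{q;I}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\bx(\theta)=S(x+\theta h)$ for $\theta\in[0,1]$. Fix $\theta$, a level
$1\le k\le[p]$ and $J=[s,t]$, and abbreviate $\bx=\bx(\theta)$. By
multilinearity,
\begin{equation*}
\partial_\theta\,\bx^{(k)}_J=\int_s^tA_u\,dh_u,\qquad\text{where}\quad
A_uz=\sum_{i+j=k-1}\bx^{(i)}_{s,u}\otimes z\otimes\bx^{(j)}_{u,t}.
\end{equation*}
For $u<v$ in $J$, Chen's identity gives
\begin{equation*}
(A_v-A_u)z=\sum_{\substack{i+l+j=k-1\\ l\ge1}}\bx^{(i)}_{s,u}\otimes
\bigl(\bx^{(l)}_{u,v}\otimes z-z\otimes\bx^{(l)}_{u,v}\bigr)\otimes
\bx^{(j)}_{v,t}.
\end{equation*}
There are $\binom k2$ terms, each of norm at most
$2\tn{\bx}_J^{k-2}\tn{\bx}_{[u,v]}|z|$. Hence
$|A|_{p;J}\le k(k-1)\tn{\bx}_J^{k-1}$ by \eqref{eq:super}. Also
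$|A_s|\le\tn{\bx}_J^{k-1}$, so \eqref{eq:young} yields
$|\partial_\theta\bx^{(k)}_J|\le ck^2\tn{\bx}_J^{k-1}|h|_{q;J}$. Since
$p/k\ge1$, the function $\theta\mapsto|\bx^{(k)}_J(\theta)|^{p/k}$ is
Lipschitz, and $|\bx_J^{(k)}|^{p/k-1}\le\tn{\bx}_J^{p-k}$. Thus, for almost
every $\theta$,
\begin{equation}\label{eq:der}
\partial_\theta\,|\bx^{(k)}_J(\theta)|^{p/k}\le
cpk\,\tn{\bx(\theta)}_J^{p-1}\,|h|_{q;J}.
\end{equation}

Let $\Lambda=\sup_{\theta\in[0,1]}\tn{\bx(\theta)}_I$. This is finite because
the paths $x+\theta h$ have bounded length, and we may assume $\Lambda>0$. By
H\"older's inequality, $q\le p$ and \eqref{eq:super}, the right-hand side of
\eqref{eq:der}, summed over any dissection of $I$, is at most
$cpk\,\Lambda^{p-1}|h|_{q;I}$. Integrate from $0$ to $\theta$, take the
supremum over dissections, sum over $k$, and take the supremum over $\theta$.
The result is
\begin{equation*}
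\Lambda^p\le\tn{S(x)}_I^p+L\Lambda^{p-1}|h|_{q;I}
\le\Lambda^{p-1}\bigl(\tn{S(x)}_I+L|h|_{q;I}\bigr).
\end{equation*}
Divide by $\Lambda^{p-1}$.
\end{proof}

Part (ii) of the next lemma is the inequality of Borell \cite{B} and
Sudakov--Tsirelson \cite{ST} for Lipschitz functions on $\R^m$, and a reader
who knows it may skip the proof. The argument given is a variant of the
martingale proofs in \cite{CHL,BM}, which go back to \cite{BL}.

\begin{lemma}\label{lem:conc}
\textup{(i)} A limit in probability of $\sigma$-concentrated random variables
is $\sigma$-concentrated.

\textup{(ii)} If $\xi$ is a standard normal vector in $\R^m$ and
$f\colon\R^m\to\R$ is $\sigma$-Lipschitz, then $f(\xi)$ is
$\sigma$-concentrated.
\end{lemma}

\begin{proof}
By scaling, take $\sigma=1$.

(i) Let $Z_j\to Z$, $P(Z\le u)\ge\Phi(z)$ and $0<\delta<t/2$. For large $j$ we
have $P(Z_j\le u+\delta)\ge\Phi(z-\delta)$, and therefore
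$P(Z_j<u+t-\delta)\ge\Phi(z+t-3\delta)$. Hence
$P(Z<u+t)\ge\Phi(z+t-3\delta)$. Let $\delta\to0$.

(ii) By truncation, mollification and (i), we may take $f$ smooth and bounded.
Realize $\xi$ as $B_1$ for a Brownian motion $B$ with filtration
$(\mathcal F_s)$, and let $\zeta$ be an independent standard normal variable.
For $\varepsilon>0$, the distribution function of $f(\xi)+\varepsilon\zeta$ is
$G(u)=E\,\Phi(Y)$, where $Y=(u-f(B_1))/\varepsilon$. We claim that
\begin{equation}\label{eq:slope}
(\Phi^{-1}\circ G)'\ge(1+\varepsilon^2)^{-1/2}.
\end{equation}
This makes $(f(\xi)+\varepsilon\zeta)/\sqrt{1+\varepsilon^2}$ a
$1$-concentrated variable, and (i) finishes the proof as $\varepsilon\to0$.

Fix $u$ and consider the martingales
\begin{equation*}
M_s=E[\Phi(Y)\mid\mathcal F_s],\qquad
W_s=\varepsilon^{-1}E[\Phi'(Y)\mid\mathcal F_s],
\end{equation*}
which start at $G(u)$ and $G'(u)$. As $Y$ is bounded, they stay in compact
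subsets of $(0,1)$ and $(0,\infty)$. It\^o's formula for the heat semigroup
gives $dM_s=-\varepsilon^{-1}E[\Phi'(Y)\nabla f(B_1)\mid\mathcal F_s]\cdot
dB_s$, so $d\langle M\rangle_s\le W_s^2\,ds$. The function
$U=\Phi'\circ\Phi^{-1}$ satisfies $UU''=-1$, and $(a,w)\mapsto a^2/w$ is convex
for $w>0$. By It\^o's formula, the drift of $U(M)^2/W$ is therefore at least
\begin{equation*}
\frac{2U(M)}{W}\cdot\frac12U''(M)\,d\langle M\rangle
=-\frac{d\langle M\rangle}{W}\ge-W\,ds .
\end{equation*}
Taking expectations, and using $U(M_1)=\varepsilon W_1$, we get
$U(M_0)^2/W_0\le\varepsilon^2W_0+W_0$. This is \eqref{eq:slope}, because
$(\Phi^{-1}\circ G)'(u)=W_0/U(M_0)$.
\end{proof}

Now let $X$ be a continuous centred Gaussian process in $\R^d$ with independent
components, whose covariance has finite two-dimensional $\rho$-variation for
some $\rho\in[1,2)$. For $p>2\rho$, the associated Gaussian rough path $\bX$ is
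the limit of the lifts of the piecewise linear interpolations of $X$: along a
sequence of dissections with vanishing mesh,
\begin{equation}\label{eq:lift}
\tn{S(X^D)-\bX}\to0\quad\text{in probability}.
\end{equation}
See \cite[Theorem 15.33]{FV}; levels above three are supplied by the Lyons
lift, which is continuous \cite[Section 9.1]{FV}. The Cameron--Martin space
$\mathcal H$ consists of the paths $h_t=E[ZX_t]$, where $Z$ lies in the closed
linear span in $L^2$ of the variables $X^i_s$, and
$\|h\|_{\mathcal H}=\|Z\|_{L^2}$. As $p>2$, the condition $1/p+1/q>1$ forces
$q<2<p$, so our assumption $q\le p$ is no restriction.

\begin{theorem}\label{thm:main}
Let $\bX$ be as above, let $1/p+1/q>1$, and let $K>0$ satisfy
$|h|_q\le K\|h\|_{\mathcal H}$ for all $h\in\mathcal H$. Then
$\bar N_\alpha(\bX)$ has a Weibull tail with shape $2/q$ for each $\alpha>0$.
In fact, with $C=6L$, which depends only on $p$ and $q$,
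\begin{equation}\label{eq:main}
P\bigl(\bar N_\alpha(\bX)>r\bigr)\le
\bar\Phi\Bigl(\hat a+\frac{\alpha^{1/p}r^{1/q}}{CK}\Bigr)\le
\exp\Bigl\{-\frac12\Bigl(\hat a+\frac{\alpha^{1/p}r^{1/q}}{CK}\Bigr)_+^2\Bigr\}
\end{equation}
for all $r>0$ and all $\hat a\in\R$ such that
\begin{equation}\label{eq:ahat}
\Phi(\hat a)\le P\bigl(\tn{\bX}^p\le2^{-p}\alpha\,([r]+1)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $n=[r]+1$ and define
\begin{equation*}
F_n(\bx)=\sup_{0\le t_0\le\dots\le t_n\le T}\ \frac1n\sum_{j=1}^n
\tn{\bx}_{[t_{j-1},t_j]} .
\end{equation*}
H\"older's inequality with \eqref{eq:super}, and the choice $t_j=\tau_j$, give
respectively
\begin{equation}\label{eq:F}
F_n(\bx)\le n^{-1/p}\tn{\bx},\qquad\qquad
\bar N_\alpha(\bx)\ge n\ \Longrightarrow\ F_n(\bx)\ge\alpha^{1/p}.
\end{equation}
In the same way $\frac1n\sum_j|h|_{q;[t_{j-1},t_j]}\le n^{-1/q}|h|_q$. So
Lemma \ref{lem:lip} shows that, for piecewise linear $x$ and $y$,
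\begin{equation}\label{eq:Flip}
|F_n(S(x))-F_n(S(y))|\le Ln^{-1/q}|x-y|_q .
\end{equation}

Fix a dissection $D$. Let $\xi=(\xi_1,\dots,\xi_m)$ be an orthonormal basis of
the span in $L^2$ of the variables $X^i_t$ with $t$ a node of $D$; this is a
standard normal vector. The formula $h(v)_t=\sum_iv_iE[\xi_iX_t]$ defines a
linear isometry $v\mapsto h(v)$ from $\R^m$ into $\mathcal H$, and
$X_t=h(\xi)_t$ almost surely at the nodes. Hence $F_n(S(X^D))=f(\xi)$ with
$f(v)=F_n(S(h(v)^D))$. By \eqref{eq:Flip} and \eqref{eq:pl}, $f$ is Lipschitz
with constant
\begin{equation*}
\sigma=3LKn^{-1/q}.
\end{equation*}
By \eqref{eq:tri} and \eqref{eq:lift}, $F_n(S(X^D))\to F_n(\bX)$ in
probability. Lemma \ref{lem:conc} now shows that $F_n(\bX)$ is
$\sigma$-concentrated.

Take $u=\alpha^{1/p}/2$. By \eqref{eq:F} and \eqref{eq:ahat} we have
$P(F_n(\bX)\le u)\ge\Phi(\hat a)$, and therefore
\begin{equation*}
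P\bigl(\bar N_\alpha(\bX)>r\bigr)\le P\bigl(F_n(\bX)\ge2u\bigr)\le
\bar\Phi\Bigl(\hat a+\frac u\sigma\Bigr)
=\bar\Phi\Bigl(\hat a+\frac{\alpha^{1/p}n^{1/q}}{6LK}\Bigr).
\end{equation*}
Since $n>r$ and $\bar\Phi(t)\le\exp(-t_+^2/2)$, this proves \eqref{eq:main}.
As $\tn{\bX}<\infty$ almost surely, $\hat a=0$ satisfies \eqref{eq:ahat} for
all large $r$, which gives the Weibull tail.
\end{proof}

\begin{remark}
The condition in \cite[Corollary 2]{FR} is
$\Phi(\hat a)\le P(\tn{\bX}^p\le\alpha/(2^p[p]))$. It implies \eqref{eq:ahat}
for every $r$, so every $\hat a$ allowed there is allowed here. That this small
ball probability is positive for all $\alpha$ follows from the support theorem
\cite[Theorem 15.60]{FV}. The factor $[r]+1$ in \eqref{eq:ahat} is the reason
we do not need this fact. The positive part in \eqref{eq:main} has to be
understood in \cite{FR} as well, since otherwise the bound would tend to zero
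as $\hat a\to-\infty$.
\end{remark}

\begin{remark}
Let $N_\alpha$ be the greedy count for another homogeneous $p$-variation norm,
for instance the Carnot--Carath\'eodory one, which is at most
$\kappa\tn{\cdot}_I$ on each interval $I$. Then $N_\alpha\ge n$ implies
$F_n\ge\alpha^{1/p}/\kappa$. So the theorem holds for $N_\alpha$, with
$\alpha/\kappa^p$ in place of $\alpha$ in the bounds and in \eqref{eq:ahat}.
\end{remark}

\begin{remark}
The case $n=1$ of the proof shows that $\tn{\bX}$ is $3LK$-concentrated. Its
fluctuations about a median are thus of order at most $K$, however large that
median is. This is not visible from \eqref{eq:old}.
\end{remark}

\section{Applications in stochastic analysis}

The results and arguments of this section are those of \cite[Sections 4--6]{FR}
in condensed form. They are included to show that Theorem \ref{thm:main}
provides the uniformity which the applications require.

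\subsection{RDEs and rough integrals with Gaussian drivers}

\begin{corollary}\label{cor:rde}
In the setting of Theorem \ref{thm:main}, let $a>0$ satisfy
$P(\tn{\bX}\le a)\ge1/2$, and let $\gamma>p$. Let $Q$ be one of the following:
\begin{itemize}
\item[(a)] $|Y|_p$, where $dY=V(Y)\,d\bX$ with $V\in\mathrm{Lip}^\gamma$, or
$Y=\int_0^\cdot V(X)\,d\bX$ with $V\in\mathrm{Lip}^{\gamma-1}$;
\item[(b)] $\log\bigl(|Y|_p/(1+|Y_0|)\bigr)$, where $dY=V(Y)\,d\bX$ with $V$
affine.
\end{itemize}
Then $P(Q>r)\le\eta^{-1}\exp(-\eta r^{2/q})$ for all $r\ge0$. Here $\eta>0$
depends only on $p,q,\gamma,K,a$, the dimensions, and a bound $\nu$ on
$\|V\|_{\mathrm{Lip}^{\gamma-1}}$ in case \textup{(a)} or on the coefficients
of $V$ in case \textup{(b)}.
\end{corollary}

\begin{proof}
Take $\alpha=(2a)^p$, so that \eqref{eq:main} holds for
$\bar N=\bar N_\alpha(\bX)$ with $\hat a=0$ and all $r>0$. The standard a
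priori estimates \cite[Theorems 10.36, 10.47, 10.53]{FV} provide a constant
$b$, depending only on $p,\gamma,\nu,a$ and the dimensions, with the following
property. If $\tn{\bX}_{[s,t]}\le2a$, then $|Y|_{p;[s,t]}\le b$ in case (a),
and $|Y|_{p;[s,t]}\le b(1+|Y_s|)$ in case (b). The $p$-variation of a path is
at most the sum of its $p$-variations over the $\bar N+1$ greedy intervals.
This gives $Q\le b(\bar N+1)$ in case (a). In case (b), induction gives
$1+|Y_{\tau_i}|\le(1+b)^i(1+|Y_0|)$, and summing yields
$Q\le(\bar N+1)\log(1+b)$.
\end{proof}

By \cite[Theorem 15.33]{FV} and Markov's inequality, $a$ can be chosen in terms
of $\rho,p,d$ and a bound on the $\rho$-variation of the covariance. The
argument for (b) also covers the Jacobian of the flow of $dY=V(Y)\,d\bX$ with
$V\in\mathrm{Lip}^\gamma$. Indeed, the Jacobian solves a linear RDE driven by
$\int DV(Y)\,d\bX$, and the same a priori estimates bound the rough path norm
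of this driver by a constant on each greedy interval of $\bX$.

\subsection{The stochastic heat equation with hyper-viscosity}

For $\varepsilon\ge0$, let $\psi^\varepsilon$ be the stationary $\R^d$-valued
solution of
$d\psi=(-\varepsilon^2\partial_x^4+\partial_x^2-1)\psi\,dt+\sqrt2\,dW$ on the
torus $\mathbb T=[-\pi,\pi]$, with $W$ a cylindrical Wiener process. We fix a
time and regard $\psi^\varepsilon$ as a process in $x$. Its law does not depend
on the time chosen. Its components are independent, with covariance
$R^\varepsilon(x,y)$ equal to a fixed multiple of
$\sum_{k\in\mathbb Z}\cos(k(x-y))/(1+k^2+\varepsilon^2k^4)$. The following is
\cite[Theorem 2]{FR}, which sharpens \cite[Theorem 5.1]{H}.

\begin{corollary}
Let $\gamma>2$ and $V\in\mathrm{Lip}^{\gamma-1}$. There is $\eta>0$, depending
only on $\gamma$, $\|V\|_{\mathrm{Lip}^{\gamma-1}}$ and the dimensions, such
that
\begin{equation*}
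\sup_{\varepsilon\ge0}E\exp\Bigl(\eta\,\Bigl|\int_{\mathbb T}
V(\psi^\varepsilon)\,d_x\psi^\varepsilon\Bigr|^2\Bigr)<\infty ,
\end{equation*}
the integral being taken in the rough path sense.
\end{corollary}

\begin{proof}
As a distribution in $x-y$, the derivative
$\partial_x\partial_yR^\varepsilon$ has Fourier coefficients proportional to
\begin{equation*}
\frac{k^2}{1+k^2+\varepsilon^2k^4}=\frac1{1+\varepsilon^2k^2}
-\frac1{(1+\varepsilon^2k^2)(1+k^2+\varepsilon^2k^4)} .
\end{equation*}
The first term is the Fourier transform of a probability measure (a Laplace
law, or a point mass if $\varepsilon=0$). The second is at most $1/(1+k^2)$,
which is summable. So $\partial_x\partial_yR^\varepsilon$ is a measure whose
total variation is bounded uniformly in $\varepsilon$, and the $1$-variation of
$R^\varepsilon$ is at most some $M$ independent of $\varepsilon$. By
\cite[Proposition 15.7]{FV}, Cameron--Martin paths of each component then
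satisfy $|h|_1\le\sqrt M\,\|h\|_{\mathcal H}$. Corollary \ref{cor:rde}(a)
therefore applies with $\rho=q=1$, any fixed $p\in(2,\gamma)$, and $K,a$
independent of $\varepsilon$. Integrating the resulting Gaussian tail bound
gives the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} Bakry, D.; Ledoux, M.: L\'evy--Gromov's isoperimetric inequality
for an infinite dimensional diffusion generator, Invent. Math. 123, 259--281,
1996

\bibitem{BM} Barthe, F.; Maurey, B.: Some remarks on isoperimetry of Gaussian
type, Ann. Inst. H. Poincar\'e Probab. Statist. 36, 419--434, 2000

\bibitem{B} Borell, C.: The Brunn--Minkowski inequality in Gauss space, Invent.
Math. 30, 207--216, 1975

\bibitem{CHL} Capitaine, M.; Hsu, E. P.; Ledoux, M.: Martingale representation
and a simple proof of logarithmic Sobolev inequalities on path spaces,
Electron. Comm. Probab. 2, 71--81, 1997

\bibitem{CLL} Cass, T.; Litterer, C.; Lyons, T.: Integrability and tail
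estimates for Gaussian rough differential equations, Ann. Probab. 41,
3026--3050, 2013

\bibitem{DOR} Diehl, J.; Oberhauser, H.; Riedel, S.: A L\'evy area between
Brownian motion and rough paths with applications to robust nonlinear filtering
and rough partial differential equations, Stochastic Process. Appl. 125,
161--181, 2015; arXiv:1301.3799

\bibitem{FH} Friz, P.; Hairer, M.: A Course on Rough Paths, 2nd edition,
Springer, 2020

\bibitem{FO} Friz, P.; Oberhauser, H.: A generalized Fernique theorem and
applications, Proc. Amer. Math. Soc. 138, 3679--3688, 2010

\bibitem{FR} Friz, P.; Riedel, S.: Integrability of (non-)linear rough
differential equations and integrals, Stoch. Anal. Appl. 31, 336--358, 2013;
arXiv:1104.0577

\bibitem{FV} Friz, P.; Victoir, N.: Multidimensional Stochastic Processes as
Rough Paths, Cambridge University Press, 2010

\bibitem{GK} Gassiat, P.; Klose, T.: Gaussian rough paths lifts via
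complementary Young regularity, arXiv:2311.04312, 2023

\bibitem{H} Hairer, M.: Rough stochastic PDEs, Comm. Pure Appl. Math. 64,
1547--1585, 2011

\bibitem{R} Riedel, S.: Transportation--cost inequalities for diffusions driven
by Gaussian processes, Electron. J. Probab. 22, 2017; arXiv:1403.2585

\bibitem{ST} Sudakov, V. N.; Tsirelson, B. S.: Extremal properties of
half-spaces for spherically invariant measures, J. Soviet Math. 9, 9--18, 1978

\bibitem{Y} Young, L. C.: An inequality of the H\"older type, connected with
Stieltjes integration, Acta Math. 67, 251--282, 1936
\end{thebibliography}
\end{document}
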